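\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,hmargin=3.2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{N}
\newtheorem{hypothesis}{H}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\proj}{\mathbb{RP}^1}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Inverse problems for Jacobi operators with dense point spectrum:\\
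Mass-spring perturbations of disordered systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a semi-infinite mass-spring system from the
eigenvalues of its local modifications when these eigenvalues are
dense. For the Anderson model and for Dyson's chain of random masses,
with a regular single-site density, the sets of eigenvalues of any
countable family of modifications are distributed, inside the essential
spectrum, as independent unordered infinite samples. They therefore
carry no information about the system beyond their closure. In
contrast, uncountably many modifications of the first mass determine
the system, even from the eigenvalues in an arbitrarily short interval.
We also give necessary and sufficient conditions for countably many
dense sets to be the complete sets of eigenvalues of a system and of
its modifications.
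\end{abstract}

{\small\noindent Mathematics Subject Classification (2020): 47B36,
47B80, 47A75, 70F17.\\
Keywords: Disordered mass-spring system; Anderson model; Two-spectra
inverse problem; Random countable sets.}

\section{Introduction}

An inverse spectral problem asks how much of a vibrating system is
encoded in its natural frequencies. In one dimension the model answer
goes back to Borg \cite{borg}: one spectrum is not enough, but the
spectra of the system and of one modification of it at the boundary
are. This answer presupposes a discrete spectrum.

Here we treat another situation in which every motion is a
superposition of harmonic oscillations, that of dense pure point
spectrum. Take masses $m_1,m_2,\dots$ joined by unit springs, the first
one also being joined to a wall, and allow a spring of constant
$\kappa_n$ between the $n$-th mass and the ground. With
$v_n=-2-\kappa_n$, a mode of frequency $\sqrt{-E}$ satisfies
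\begin{equation*}
  u_{n+1}+u_{n-1}+v_nu_n=Em_nu_n\,,\qquad u_0=0\,.
\end{equation*}
Independent random masses give Dyson's disordered crystal
\cite{dyson}. Equal masses and independent random $v_n$ give the
Anderson model. In both cases the eigenvectors are almost surely
complete and the eigenvalues are dense in the essential spectrum
\cite{dks,ks}. Each local modification of the system thus produces a
countable set of frequencies, and one may ask what these sets
determine.

For Jacobi operators with discrete spectrum, such questions have been
studied extensively (see \cite{drks2,drks3,gs-m,sw} for perturbations
at the boundary and \cite{drk1,drks4,drs} for interior ones). At the
end of \cite{drks4}, del Rio, Kudryavtsev and Silva ask how many
perturbations are required for unique recovery, whether the site of the
perturbation can be detected, and what can be done with partial data or
without discreteness. For arbitrary spectral type, uniqueness theorems
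are available when the two spectra are replaced by the spectral shift
function \cite{gs-u}. We know of no earlier answer in terms of dense
sets of eigenvalues.

We answer these questions for disordered systems. Our main result,
Theorem~\ref{thm:sample}, identifies the joint distribution of the sets
of eigenvalues, inside the essential spectrum, of any countable family
of local modifications. All these sets can be simultaneously enumerated
by independent, identically distributed random variables. Consequently
they determine neither the system, nor the law of the disorder, nor the
sites or sizes of the modifications (Theorem~\ref{thm:nonuniqueness}).
For example, load Dyson's chain with every positive rational mass at
every site in turn, and record all the frequencies each time. One
learns the infimum of the masses and nothing else. On the other hand,
any uncountable family of loads at the first site determines the
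system, and the eigenvalues in one short interval suffice
(Theorem~\ref{thm:uniqueness}). So the number of spectra needed, which
is two in the discrete case, is here exactly ``uncountably many''
(Theorem~\ref{thm:dichotomy}).

We also solve the existence problem
(Theorem~\ref{thm:necessary-sufficient}). The conditions of
interlacing, summability and density of polynomials found in
\cite{drks4} disappear, and only a condition on common eigenvalues
remains. In particular, a countable dense subset of an open interval is
the complete set of eigenvalues of a half-line discrete Schr\"odinger
operator if and only if the interval is longer than $4$
(Theorem~\ref{thm:examples}).

Several earlier results are close to this last part. Poltoratski
\cite{poltoratski} showed, among other things, that two disjoint
countable dense subsets of a bounded open interval are the eigenvalues
of some self-adjoint operator and of a rank-one perturbation of it.
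This gives no control of the matrix entries and concerns two sets only.
Craig \cite{craig} and P\"oschel \cite{poschel} realize, at large
coupling, sequences of eigenvalues that obey a small divisor condition.
The constructions in \cite{ll,ny,simon} place a prescribed set among
the eigenvalues, without making the corresponding eigenvectors
complete. We prescribe countably many complete sets at once, with one
free parameter per site confined to a given open set.

The notion of distribution used in Theorem~\ref{thm:sample} is due to
Tsirelson \cite{tsirelson}, who proved the analogous statement for the
local minima of Brownian motion. His criterion requires the parts of
the set in disjoint intervals to be independent. This is not available
here, since every eigenvalue depends on every site, and the Poisson
statistics of \cite{minami,molchanov} give independence only
asymptotically and on a microscopic scale. We rely instead on the fact
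that a finite block of the system can have arbitrarily prescribed
transfer matrices at finitely many energies. A distant block can then
be deformed so that finitely many eigenvalues stay exactly in place
while others move.

The text is arranged in the following way. Section~\ref{sec:jacobi}
sets up the operators and recalls localization.
Section~\ref{sec:transfer} proves the result on transfer matrices and
three auxiliary lemmas. The distribution of the eigenvalues is found in
Section~\ref{sec:direct}, and Section~\ref{sec:inverse} contains the
inverse results. The Appendix gives a criterion for two random
countable sets to have the same distribution.

\section{Jacobi operators}
\label{sec:jacobi}

A \emph{chain} is a pair of real sequences $\{m_n\}_{n=1}^\infty$,
$\{v_n\}_{n=1}^\infty$ with $\inf m_n>0$. Its equation is
\begin{equation}
  \label{eq:equation}
  u_{n+1}+u_{n-1}=\tau_n(E)u_n\,,\qquad \tau_n(E):=Em_n-v_n\,,
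  \quad n\in\nats\,.
\end{equation}
For real sequences $\{u_n\}_{n\ge0}$ put
$(u,u'):=\sum_{n\ge1}m_nu_nu_n'$ and $\norm{u}^2:=(u,u)$. A solution is
\emph{decaying} if $0<\norm{u}<\infty$. Since the Wronskian is
constant, a decaying solution is unique up to a factor. Its existence
is not affected by changing finitely many coefficients. Let $\pi(E)$ be
the solution with $\pi_0=0$ and $\pi_1=1$, so that $\pi_n$ is a
polynomial of degree $n-1$.

The substitution $f_n=\sqrt{m_n}\,u_n$ leads to the Jacobi matrix with
diagonal and off-diagonal entries
\begin{equation}
  \label{eq:entries}
  q_n=\frac{v_n}{m_n}\,,\qquad b_n=\frac1{\sqrt{m_nm_{n+1}}}\,.
\end{equation}
As $\{b_n\}$ is bounded, this matrix is essentially self-adjoint on the
finitely supported sequences in $l_2(\nats)$. Let $J$ be its closure,
$\sigma_p(J)$ the set of eigenvalues, and $\rho$ the spectral measure
of the cyclic vector $\delta_1$. Then $E\in\sigma_p(J)$ if and only if
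$\pi(E)$ is decaying, and
\begin{equation}
  \label{eq:weight}
  \rho(\{E\})=m_1\norm{\pi(E)}^{-2}\,.
\end{equation}
We normalize the Green function as
$G(z,n):=m_n^{-1}\inner{\delta_n}{(J-z)^{-1}\delta_n}$. By the Schur
complement formula (see \cite[Thm.\,2.8]{gs-m}),
\begin{equation}
  \label{eq:schur}
  G(z,n)^{-1}+\tau_n(z)\quad\text{does not depend on $m_n$ and $v_n$.}
\end{equation}
If $u$ and $u'$ tend to zero and solve \eqref{eq:equation} with
coefficients $\tau_n$ and $\tau_n'$, summation by parts gives
\begin{equation}
  \label{eq:green}
  \sum_{n\ge1}(\tau_n-\tau_n')u_nu_n'=u_0u_1'-u_1u_0'\,.
\end{equation}

\begin{hypothesis}
The set $U\subset\reals$ is open and nonempty, and the chain is given
by $\omega\in\Omega:=U^\nats$ according to one of two models:
\begin{enumerate}
\item[(S)] $m_n=1$ and $v_n=\omega_n$. In this case $m_*:=1$.
\item[(M)] $m_n=\omega_n$ and $v_n=-2$. In this case we require
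  $m_*:=\inf U>0$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}
Under the measure $\prob$ on $\Omega$, the $\omega_n$ are independent
and have a common bounded, lower semicontinuous density, which is
positive exactly on $U$. Moreover, $\log(1+\abs{\omega_1})$ is
integrable.
\end{hypothesis}

Uniform, Gaussian and Cauchy distributions are examples. Under H\,1 one
has $\tau_n(E)=\tau(E,\omega_n)$, where $\tau(E,s)=E-s$ in (S) and
$\tau(E,s)=2+Es$ in (M). Put $d(E):=\partial_s\tau(E,s)$, which is $-1$
in (S) and $E$ in (M), and define
\begin{equation*}
  \Sigma:=\{E:\abs{\tau(E,s)}<2\text{ for some }s\in U\}=
  \begin{cases}
    U+(-2,2)&\text{in (S)},\\
    (-4/m_*,0)&\text{in (M)}.
  \end{cases}
\end{equation*}
This set is open, its boundary is countable, and $d\ne0$ on it.

\begin{definition}
A \emph{perturbation} is a pair $K=(\Delta m,\Delta k)$ of finitely
supported real sequences with $\Delta m_n>-m_*$. It replaces $m_n$ by
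$m_n+\Delta m_n$ and $v_n$ by $v_n-\Delta k_n$. The operators of the
original and the perturbed chain are denoted by $J(\omega)$ and
$J_K(\omega)$. The case $K=0$ is allowed.
\end{definition}

The difference $J_K(\omega)-J(\omega)$ has finite rank. Perturbations
supported at one site are those studied in \cite{drks4}.

\begin{notation}
A \emph{word} is a finite sequence of elements of $U$, and
juxtaposition denotes concatenation. If the chain $\omega$ has a
decaying solution $u$ at $E$, then $D(E,\omega)\in\proj$ is the line
spanned by $(u_1,u_0)$. For $x=(x_1,\dots,x_k)$ we put
$D(x,\omega):=(D(x_j,\omega))_{j=1}^k$. The Lebesgue measure of a set
$B$ is $\abs{B}$.
\end{notation}

The function $D$ is Borel on a Borel domain. The set of pairs
$(E,\omega)$ with $E\in\sigma_p(J_K(\omega))$ is Borel and has
countable sections. By the Lusin--Novikov theorem
\cite[Thm.\,18.10]{kechris} it is a countable union of graphs of Borel
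functions. This gives the measurability of the events considered below.

\begin{lemma}
\label{lem:location}
Assume H\,1. For every $\omega\in\Omega$, one has
$\sigma_p(J(\omega))\subset\Sigma$. In model (M), the same is true of
$J_K(\omega)$ whenever $\Delta m\ge0$ and $\Delta k=0$.
\end{lemma}
\begin{proof}
Let $\pi(E)$ be decaying and let $n$ be the first index at which
$\abs{\pi_n}$ is maximal. Then \eqref{eq:equation} gives
$\abs{\tau_n(E)}<2$, which in each case implies $E\in\Sigma$.
\end{proof}

The transfer matrices of a site and of a word $w=w_1\dots w_L$ are
\begin{equation*}
  A_s(E):=\begin{pmatrix}\tau(E,s)&-1\\1&0\end{pmatrix},\qquad
  A_w(E):=A_{w_L}(E)\cdots A_{w_1}(E)\,.
\end{equation*}
The latter maps $(u_1,u_0)$ to $(u_{L+1},u_L)$. If $d(E)\ne0$, the
matrices $A_s(E)$, $s\in U$, generate the group $SL(2,\reals)$. The
theorems of Furstenberg \cite{furstenberg} and Oseledec--Ruelle
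\cite{ruelle} then give the following.

\begin{proposition}
\label{prop:furstenberg}
Assume H\,1, H\,2 and fix $E$ with $d(E)\ne0$. Almost surely, the norm
of $A_{\omega_1\dots\omega_n}(E)$ grows exponentially, and there is a
decaying solution at $E$ which decreases exponentially.
\end{proposition}

The next statement is classical \cite{dks,ks}. To cover all the
perturbations, we recall the averaging argument of
\cite{kotani,simon-wolff}.

\begin{proposition}
\label{prop:localization}
Assume H\,1, H\,2. For every $K$, the operator $J_K(\omega)$ almost
surely has pure point spectrum.
\end{proposition}
\begin{proof}
By Fubini's theorem, for almost every $(\omega_2,\omega_3,\dots)$ the
set $Z$ of energies without an exponentially decreasing decaying
solution is null. It does not depend on $\omega_1$. By
\eqref{eq:schur}, for $[a,b]\subset U$ and $\im z>0$,
\begin{equation*}
  \int_a^bG(z,1)\,d\omega_1=\frac1{d(z)}
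  \Bigl[\log G(z,1)\Bigr]_{\omega_1=a}^{\omega_1=b}\,.
\end{equation*}
For bounded $z$ one has $0<\arg G<\pi$ and
$c\im z\le\abs{G}\le C/\im z$. Hence the imaginary part of the integral
is bounded near every real $E\ne0$, and the average of $\rho$ over
$\omega_1$ is absolutely continuous away from $0$. Thus
$\rho(Z\setminus\{0\})=0$ for almost every $\omega_1$. For
$\rho$-almost every $E$, the solution $\pi(E)$ is polynomially bounded.
If $E\notin Z$, its Wronskian with the decaying solution then vanishes,
so $E$ is an eigenvalue.
\end{proof}

\section{Transfer matrices for Jacobi operators}
\label{sec:transfer}

Throughout this section we assume H\,1. Given distinct energies
$E_1,\dots,E_r$, write $\mathcal{G}:=SL(2,\reals)$ and
\begin{equation*}
  A(w):=(A_w(E_1),\dots,A_w(E_r))\in\mathcal{G}^r\,.
\end{equation*}
A word $w\in U^L$ is \emph{regular} if $A:U^L\to\mathcal{G}^r$ is a
submersion at $w$. A word that contains a regular subword is regular.
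The next assertion is in the spirit of geometric control theory
(cf. \cite{js,smt}). We prove it directly.

\begin{proposition}
\label{prop:control}
If $E_1,\dots,E_r\in\Sigma$ are distinct, then every element of
$\mathcal{G}^r$ equals $A(w)$ for some regular word $w$.
\end{proposition}
\begin{proof}
We first show that regular words exist. Regard the Lie algebra of
$\mathcal{G}^r$ as the space of functions of $E\in\{E_1,\dots,E_r\}$
with values in the span of
\begin{equation*}
  e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
  e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
  h=[e_+,e_-]\,.
\end{equation*}
With $N:=d(E)e_+$, one has $A(s+t)=\exp(tN)A(s)$. After right
translation to the identity, the range of the differential of $A$ at
$w$ is therefore the span $\mathfrak{g}_w$ of the vectors
$\Ad(A(w_{n+1}\dots w_L))N$, $1\le n\le L$. Hence
\begin{equation}
  \label{eq:concatenation}
  \mathfrak{g}_{w'w}=\mathfrak{g}_w+\Ad(A(w))\mathfrak{g}_{w'}\,.
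\end{equation}
Let $\mathfrak{h}$ be the sum of all the spaces $\mathfrak{g}_w$. It is
invariant under each $\Ad(A(s))$, $s\in U$, and so under the group
these maps generate. This group contains $\Ad\exp(tN)$ for small $t$,
together with its conjugates. It follows that $\mathfrak{h}$ is a Lie
subalgebra. It contains
\begin{equation}
  \label{eq:three}
  N=de_+\,,\quad \Ad(A(s)^{-1})N=-de_-\,,\quad
  \Ad(A(s))N=d(\tau^2e_+-\tau h-e_-)\,,
\end{equation}
where $\tau=\tau(E,s)$. The last expression is a polynomial in $s$, so
all its coefficients lie in $\mathfrak{h}$. In model (S) we obtain
$e_\pm,h\in\mathfrak{h}$, then $Ee_+\in\mathfrak{h}$ from the
coefficient of $s$, and then $Eh=[Ee_+,e_-]\in\mathfrak{h}$. In model
(M) the constant coefficient gives $Eh\in\mathfrak{h}$. In both cases,
brackets with $Eh$ yield $E^nde_\pm\in\mathfrak{h}$ for all $n\ge0$. By
interpolation, $\mathfrak{h}$ is the whole algebra. If $w$ maximizes
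$\dim\mathfrak{g}_w$, then \eqref{eq:concatenation} gives
$\mathfrak{g}_w\supset\Ad(A(w))\mathfrak{h}=\mathfrak{h}$. Thus $w$ is
regular.

The set $\mathcal{S}:=\{A(w):w\text{ is regular}\}$ is an open
semigroup in a connected group, so it suffices to show that it contains
the identity. We use induction on $r$. If $r=1$, choose $s\in U$ with
$\tau(E_1,s)=2\cos\vartheta\notin\{0,\pm2\}$ and $\vartheta/\pi$
rational. Then $A(s)$ has finite order $q$, and the three vectors
\eqref{eq:three} are independent. The word consisting of $q$ letters
$s$ is regular and its product is the identity.

Let $r>1$ and write $\mathcal{G}^r=\mathcal{G}\times\mathcal{G}^{r-1}$.
Appending words to a regular word and using the induction hypothesis,
one sees that $\mathcal{S}$ projects onto both factors. Hence
$\mathcal{S}_1:=\{g:(g,1)\in\mathcal{S}\}$ is a nonempty open semigroup
in $\mathcal{G}$. If it contains an elliptic matrix, then it contains
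one of finite order, and we are done.

Otherwise it contains a hyperbolic matrix $a$. Use a basis in which
$a=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\abs{\lambda}>1$.
Choose $(g,\gamma)\in\mathcal{S}$ with $g_{11}=0$, and
$(g',\gamma^{-1})\in\mathcal{S}$ with $g'_{11}\ne0$. Since
$\mathcal{S}$ is open, there is a path $g(t)$, $\abs{t}\le1$, with
$(g(t),\gamma)\in\mathcal{S}$ and $g_{11}(-1)<0<g_{11}(1)$. The
matrices $a^ng(t)a^ng'$ belong to $\mathcal{S}_1$ and have trace
$\lambda^{2n}g_{11}(t)g_{11}'+O(1)$. For large $n$ this trace vanishes
at some $t$, which gives an elliptic matrix after all.
\end{proof}

\begin{lemma}
\label{lem:box}
Let $E_0,x_1,\dots,x_k\in\Sigma$ be distinct, $k\ge0$. There are
$\ell\ge2$, $\delta>0$, a closed ball $Y\subset\reals^{\ell-1}$, a
bounded neighborhood $I$ of $E_0$, and a smooth embedding
$\Psi:[0,\delta]\times Y\to U^\ell$ such that
\begin{enumerate}[a)]
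\item the matrices $A_{\Psi(t,y)}(x_j)$ do not depend on $t$;
\item for all $E\in I$, $y\in Y$ and $\xi,\xi'\in\proj$, there is
  $t\in[0,\delta]$ with $A_{\Psi(t,y)}(E)\xi=\xi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a regular word whose matrices at all $k+1$ energies are the
identity. Near this word, these matrices form part of a coordinate
system. Write the matrix at $E_0$ as $R_tb$, where $R_t$ is the
rotation by $t$ and $b$ is upper triangular. Collect all coordinates
other than $t$ in a vector $z$, with $z=0$ at our word. We obtain a
chart $w(t,z)$, defined for $\abs{t}<2\delta$ and small $z$, in which
the matrices at the $x_j$ depend only on $z$ and
$A_{w(t,0)}(E_0)=R_t$. Choose $p\in\nats$ with $p\delta\ge2\pi$ and put
\begin{equation*}
  \Psi(t,y):=w(t,z_1)\,w(t+s_2,z_2)\cdots w(t+s_p,z_p)\,,\quad
  y=(z_1,\dots,z_p,s_2,\dots,s_p)\,.
\end{equation*}
For $y$ in a small ball about $0$, this is an embedding satisfying a).
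When $y=0$ and $E=E_0$, the line $A_{\Psi(t,y)}(E)\xi$ turns through
the angle $p\delta$ as $t$ runs over $[0,\delta]$. By uniform
continuity, it turns through more than $\pi$ for all $\xi$ and all
nearby $y$ and $E$. This gives b).
\end{proof}

The remaining two lemmas are needed only for
Theorem~\ref{thm:necessary-sufficient}. For a word $p$, let
$Z_p:=\{E:\abs{\tr A_p(E)}\le2\}$. By Floquet theory, this closed set
is the essential spectrum of every chain that ends in $ppp\dots$

\begin{lemma}
\label{lem:steering}
Let $E_1,\dots,E_r\in\Sigma\setminus Z_p$ be distinct. There is a
constant $C$ with the following property. For all $E_j'$ sufficiently
close to $E_j$ and all nonzero $\zeta_j\in\reals^2$, there is a word
$w$ such that, for the chain $wppp\dots$, the solution $u^j$ at $E_j'$
with $(u^j_1,u^j_0)=\zeta_j$ satisfies
$\norm{u^j}\le C\abs{\zeta_j}$, $j=1,\dots,r$.
\end{lemma}
\begin{proof}
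Every $r$-tuple of rotations is realized at $E_1,\dots,E_r$ by a
regular word. By the implicit function theorem and compactness, all
such tuples are realized at all nearby energies by words of bounded
length with letters in a fixed compact subset of $U$. Choose $w$ that
rotates each $\zeta_j$ into the contracting eigendirection of
$A_p(E_j')$. The solutions then decrease geometrically, with uniform
constants.
\end{proof}

\begin{lemma}
\label{lem:thin}
Let $\nu$ be a finite measure on $\reals$ which vanishes on
$\{d=0\}$. For every $\epsilon>0$ there is a word $p$ with
$\nu(Z_p)<\epsilon$.
\end{lemma}
\begin{proof}
Choose any law satisfying H\,2, and fix $E$ with $d(E)\ne0$. For a
$2\times2$ matrix $M$, with $\tau=\tau(E,s)$ and $\tau'=\tau(E,s')$,
\begin{equation*}
  \tr(A_{s'}MA_s)=M_{11}(\tau\tau'-1)+M_{12}\tau'-M_{21}\tau-M_{22}\,.
\end{equation*}
If $M\ne0$, this is a nonzero polynomial in $(s,s')$. Let $s,s'$ be
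independent random letters. By compactness of the unit sphere, the
probability that the trace lies in $[-2,2]$ tends to zero as
$M\to\infty$. Proposition~\ref{prop:furstenberg} now gives
$\prob(E\in Z_{\omega_1\dots\omega_n})\to0$. By dominated convergence,
the expectation of $\nu(Z_{\omega_1\dots\omega_n})$ tends to zero.
\end{proof}

\section{Direct spectral analysis}
\label{sec:direct}

In this section we assume H\,1 and H\,2. We show that finitely many
eigenvalues almost surely avoid any given null set, and that, whatever
they are, another eigenvalue lies in any set of positive measure that
depends on them.

\begin{lemma}
\label{lem:disjoint}
A fixed real number is almost surely not an eigenvalue of
$J_K(\omega)$. If $K\ne K'$, then almost surely $J_K(\omega)$ and
$J_{K'}(\omega)$ have no common eigenvalue.
\end{lemma}
\begin{proof}
We claim that $\prob(D(E,\omega)=\xi)=0$ for fixed $E$ and $\xi$. If
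$d(E)=0$, all solutions are affine and none is decaying. Let
$d(E)\ne0$ and let $(u_1,u_0)$ span $\xi$. If $u_1\ne0$, the line
through $(u_2,u_1)$ is an injective function of $\omega_1$. For given
$\omega_2,\omega_3,\dots$, at most one value of $\omega_1$ then makes
$u$ decaying. If $u_1=0$, then $u_2\ne0$ and one argues with
$\omega_2$. The claim follows.

Let $K$ and $K'$ be supported in $[1,L]$, and condition on
$\omega_1,\dots,\omega_L$. The claim gives the first assertion. A
common eigenvalue is a zero of the polynomial
$\pi_{L+1}\pi_L'-\pi_L\pi_{L+1}'$, where $\pi$ and $\pi'$ correspond to
$K$ and $K'$. This polynomial is not identically zero. Indeed,
$\tau_n$ is the polynomial part of
$\pi_{n+1}/\pi_n=\tau_n-\pi_{n-1}/\pi_n$, so $\pi_{L+1}/\pi_L$
determines $\tau_L,\dots,\tau_1$. It remains to apply the claim at the
finitely many zeros.
\end{proof}

Squared eigenvectors are, up to a factor, the gradients of the
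eigenvalues. The role of their independence is familiar from
decorrelation estimates \cite{klopp}.

\begin{lemma}
\label{lem:squares}
For almost every $\omega$ the following holds. Let $N,k\in\nats$ and
let $E_1,\dots,E_k\in\Sigma$ be distinct. Let $\{u^j_n\}_{n\ge N}$ be a
nonzero sequence that tends to zero and solves \eqref{eq:equation} at
$E_j$ for $n>N$. Then the sequences $\{(u_n^j)^2\}_{n>N}$,
$j=1,\dots,k$, are linearly independent.
\end{lemma}
\begin{proof}
Suppose that there is a linear relation with coefficients $c_j$.
Dropping terms, we may assume that all $c_j\ne0$. Put
\begin{equation*}
  P_l(n):=\sum_jc_jE_j^l(u_n^j)^2\,,\qquad
  Q_l(n):=\sum_jc_jE_j^lu_n^ju_{n+1}^j\,,
\end{equation*}
so that $P_0(n)=0$ for $n>N$. The quantity $P_0(n+1)$ is a polynomial
in $\omega_{N+1},\dots,\omega_n$ and in the $4k$ parameters
$E_j,c_j,u_N^j,u_{N+1}^j$. Its derivative with respect to $\omega_n$ is
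$2\beta_n$, where $\beta_n=-Q_0(n)$ in (S) and $\beta_n=Q_1(n)$ in (M).

Assume that $\beta_n\ne0$ at sites $N<n_1<\dots<n_{4k+1}=L$. The
equations $P_0(n_i+1)=0$ have a triangular, nonsingular Jacobian with
respect to the variables $\omega_{n_i}$. Their solutions with this
property form a manifold of dimension $4k+(L-N)-(4k+1)<L-N$. Its
projection to the coordinates $\omega_{N+1},\dots,\omega_L$ is null.
There are countably many choices of $N$, $k$ and the sites. Outside one
null set, therefore, $\beta_n=0$ for all large $n$.

Multiplying \eqref{eq:equation} by $u_n$ and by $u_{n+1}-u_{n-1}$, one
obtains
\begin{align*}
  Q_l(n)+Q_l(n-1)&=m_nP_{l+1}(n)-v_nP_l(n)\,,\\
  P_l(n+1)-P_l(n-1)&=m_n[Q_{l+1}(n)-Q_{l+1}(n-1)]
                     -v_n[Q_l(n)-Q_l(n-1)]\,.
\end{align*}
In (S) we already know that $Q_0$ vanishes eventually. In (M) the
second identity with $l=0$ shows that $Q_0$ is eventually constant, and
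the constant is zero because $u_n^j\to0$. If $P_l$ and $Q_l$ vanish
eventually, then so does $P_{l+1}$ by the first identity, and so does
$Q_{l+1}$ by the second. Thus $P_0,\dots,P_{k-1}$ vanish eventually.
The Vandermonde determinant gives $u_n^j=0$ for all large $n$, a
contradiction.
\end{proof}

The next proposition allows one to pass from fixed energies to
eigenvalues. It is a form of spectral averaging for several eigenvalues
at once.

\begin{proposition}
\label{prop:averaging}
Let $K_1,\dots,K_k$ be perturbations, not necessarily distinct, and let
$\mathcal{N}\subset\Sigma^k\times\Omega$ be a Borel set. Suppose that
for almost every $x\in\Sigma^k$, every $L$, and every Borel map
$H:(\proj)^k\to U^L$,
\begin{equation}
  \label{eq:negligible}
  \prob\{\omega':(x,H(D(x,\omega'))\omega')\in\mathcal{N}\}=0\,.
\end{equation}
Then, almost surely, there is no $x\in\Sigma^k$ with distinct
coordinates such that $(x,\omega)\in\mathcal{N}$ and
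$x_j\in\sigma_p(J_{K_j}(\omega))$ for all $j$.
\end{proposition}
\begin{proof}
For $L$ beyond the supports of the $K_j$, write $\omega=w\omega'$ with
$w\in U^L$. Let $\Theta_j(x,w)$ be the line spanned by
$(\pi_{L+1},\pi_L)$, computed at $x_j$ with the perturbation $K_j$. The
$x_j$ are eigenvalues of the respective operators exactly when
\begin{equation}
  \label{eq:matching}
  \Theta(x,w)=D(x,\omega')\,.
\end{equation}
By the constancy of the Wronskian, the derivative of the angle of
$\Theta_j$ with respect to $w_n$ is
$-d(x_j)\pi_n^2/(\pi_L^2+\pi_{L+1}^2)$. Hence, by
Lemma~\ref{lem:squares}, almost surely every tuple $x$ of distinct
eigenvalues in $\Sigma$ admits an $L$ and a splitting $w=(a,b)$ of the
coordinates, with $a\in U^k$, such that $\partial\Theta/\partial a$ is
invertible at $(x,w)$.

For given $L$ and a given splitting, the set where
$\partial\Theta/\partial a$ is invertible is a countable union of open
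sets $\mathcal{O}$ on which $(x,a,b)\mapsto(x,\Theta,b)$ is a
diffeomorphism. It suffices to treat one such set. Write the inverse
map as $a=\alpha(x,\theta,b)$. On $\mathcal{O}$, equation
\eqref{eq:matching} becomes
\begin{equation}
  \label{eq:solved}
  a=\alpha(x,D(x,\omega'),b)\,.
\end{equation}
For given $(b,\omega')$, let $\mathcal{X}$ be the set of $x$ for which
the right-hand side is defined and the resulting sequence $\omega$
satisfies $(x,\omega)\in\mathcal{N}$. By \eqref{eq:negligible} and
Fubini's theorem, $\mathcal{X}$ is null for almost every $(b,\omega')$.

Normalize the decaying solutions of the chain $\omega'$ by
$u_0^2+u_1^2=1$. By \eqref{eq:green}, the sine of the angle between
$D(E,\omega')$ and $D(E',\omega')$ is at most
$\abs{E-E'}\norm{u}\norm{u'}$. Thus $D(\cdot,\omega')$ is Lipschitz on
each set $\{E:\norm{u}\le R\}$, $R\in\nats$. The right-hand side of
\eqref{eq:solved} is therefore Lipschitz in $x$ on each of countably
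many sets covering its domain. It maps the null set
$\mathcal{X}\subset\reals^k$ to a null set of values $a\in\reals^k$.
Since $a$ has a density and is independent of $(b,\omega')$, the
assertion follows.
\end{proof}

The following lemma expresses the fact that the total speed of the
eigenvalues is bounded. For discrete spectrum, this fact and the
identity \eqref{eq:difference} underlie the summability of the
eigenvalue shifts proved in \cite[Sec.\,4]{drks4}.

\begin{lemma}
\label{lem:speed}
Let $J_t:=J_K(\omega(t))$, $t\in[0,\delta]$, where $\omega(t)$ depends
on $t$ only on a block of $\ell\ge2$ consecutive sites beyond the
support of $K$, and $\abs{\omega_n(t)-\omega_n(t')}\le C_1\abs{t-t'}$.
Let $B$ be a Borel set on which $\abs{d}\le C_2$. If almost every
$E\in B$ is an eigenvalue of some $J_t$, then
\begin{equation*}
  \abs{B}\le\frac{4C_1C_2\ell}{m_*}\,\abs{T}\,,\qquad
  T:=\{t:\sigma_p(J_t)\cap B\ne\emptyset\}\,.
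\end{equation*}
\end{lemma}
\begin{proof}
Let $\Gamma:=\{(t,E):E\in\sigma_p(J_t)\cap B\}$. To each point of
$\Gamma$ attach $u:=\pi/\norm{\pi}$ and the sum $p(t,E)$ of $u_n^2$
over the block. This sum is positive because $\ell\ge2$. Bessel's
inequality gives $\sum_Ep(t,E)\le\ell/m_*$ for each $t$. For two points
of $\Gamma$, \eqref{eq:green} yields
\begin{equation}
  \label{eq:difference}
  (E-E')\sum_nm_n(t')u_nu_n'=-d(E)\sum_n
  (\omega_n(t)-\omega_n(t'))u_nu_n'\,.
\end{equation}
The pairs $(t,u)$ lie in a separable metric space. We can therefore
split $\Gamma$ into countably many Borel sets $\Gamma_i$ such that, on
each of them, the sum on the left of \eqref{eq:difference} is at least
$1/2$, and $p_i\le p\le2p_i$ for some constant $p_i>0$. On $\Gamma_i$
one then has
\begin{equation*}
  \abs{E-E'}\le4C_1C_2p_i\abs{t-t'}\,.
\end{equation*}
So $\Gamma_i$ is the graph of a Lipschitz function on a Borel set
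$T_i\subset T$, and the range of this function has measure at most
$4C_1C_2p_i\abs{T_i}$. These ranges cover almost all of $B$, while
\begin{equation*}
  \sum_ip_i\abs{T_i}\le\int_T\sum_Ep(t,E)\,dt\le
  \frac{\ell}{m_*}\abs{T}\,.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}
\label{prop:hitting}
Let $x\in\Sigma^k$, $k\ge0$, have distinct coordinates, and let
$H:(\proj)^k\to U^L$, $L\ge0$, be a Borel map. Let $K$ be a
perturbation and $B\subset\Sigma$ a Borel set with $\abs{B}>0$. Then,
for almost every $\omega'$, the operator $J_K(H(D(x,\omega'))\omega')$
has an eigenvalue in $B$.
\end{proposition}
\begin{proof}
Choose a density point $E_0\in B$ different from all $x_j$. Apply
Lemma~\ref{lem:box} and replace $B$ by $B\cap I$. Let $\mathcal{A}$ be
the event that there is no eigenvalue in $B$.

Divide $\omega'$ into consecutive blocks of length $\ell$. Let
$\mathcal{C}_n$ be the event that the $n$-th block has the form
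$\Psi(t,y)$. Its probability $c_0$ is positive and independent of $n$.
Let $\mathcal{F}_n$ be the $\sigma$-algebra that records everything
about $\omega'$ except, on $\mathcal{C}_n$, the value of $t$. By H\,2,
the density of a block lies between two positive constants on the
compact range of $\Psi$. Thus, on $\mathcal{C}_n$, the conditional
density of $t$ given $\mathcal{F}_n$ is bounded below by a positive
constant.

Take $n$ so large that the block lies beyond the support of $K$. Almost
surely, the part of the chain after the block has decaying solutions at
every $x_j$ and at almost every $E$. Fix such a configuration outside
the block, fix $y$, and let $t$ vary. By Lemma~\ref{lem:box}\,a),
$D(x,\omega')$ does not change, and so neither does the initial word
$H(D(x,\omega'))$. The chain therefore changes only on the block. By
Lemma~\ref{lem:box}\,b), for almost every $E\in B$ some value of $t$
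joins $\pi(E)$ to the decaying solution. Lemma~\ref{lem:speed} now
gives a constant $c>0$, independent of $n$, such that
\begin{equation*}
  \prob(\mathcal{A}^c\mid\mathcal{F}_n)\ge c
  \quad\text{almost surely on }\mathcal{C}_n\,.
\end{equation*}

The first $n-1$ blocks are $\mathcal{F}_n$-measurable and independent
of $\mathcal{C}_n$. Approximating $\mathcal{A}$ by cylinder sets, one
finds that $\prob(\mathcal{A}^c\mid\mathcal{F}_n)\to1_{\mathcal{A}^c}$
in $L_1$ and that
$\prob(\mathcal{A}\cap\mathcal{C}_n)\to c_0\prob(\mathcal{A})$. Since
\begin{equation*}
  c\,\prob(\mathcal{A}\cap\mathcal{C}_n)\le
  \int_{\mathcal{A}}\prob(\mathcal{A}^c\mid\mathcal{F}_n)\,d\prob
  \longrightarrow0\,,
\end{equation*}
we conclude that $\prob(\mathcal{A})=0$.
\end{proof}

\begin{theorem}
\label{thm:sample}
Assume H\,1, H\,2. Let $\{K_i\}_{i\in\cI}$ be a finite or countable
family of distinct perturbations, and put
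\begin{equation*}
  \Lambda_i(\omega):=\sigma_p(J_{K_i}(\omega))\cap\Sigma\,.
\end{equation*}
Let $\nu$ be any probability measure on $\Sigma$ equivalent to Lebesgue
measure. On an extension of $(\Omega,\prob)$ there are independent
random variables $Y_{i,n}$, $i\in\cI$, $n\in\nats$, each with law
$\nu$, such that almost surely
\begin{equation}
  \label{eq:sample}
  \Lambda_i(\omega)=\{Y_{i,n}:n\in\nats\}\qquad
  \text{for all }i\in\cI\,.
\end{equation}
\end{theorem}
\begin{proof}
Equip $S:=\Sigma\times\cI$ with the product $\mu$ of $\nu$ and a
probability measure charging every point of $\cI$. By
Proposition~\ref{prop:coupling}, it suffices to verify conditions (C1)
and (C2) of the Appendix for the set $\{(Y_{i,n},i)\}$ and for
\begin{equation*}
  X(\omega):=\{(E,i):E\in\Lambda_i(\omega)\}\,.
\end{equation*}
For the first set, both conditions follow at once from independence.

By Lemma~\ref{lem:disjoint}, distinct points of $X(\omega)$ almost
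surely have distinct energies. Fix the labels $i_1,\dots,i_k$ of a
tuple; there are countably many choices. Condition (C1) is
Proposition~\ref{prop:averaging} with $\mathcal{N}=N\times\Omega$,
where $N\subset\Sigma^k$ is null. For (C2), fix one more label $i$ and
a Borel set $B\subset\Sigma^k\times\Sigma$ with sections $B_x$. Put
\begin{equation*}
  \mathcal{N}:=\{(x,\omega):\abs{B_x}>0,\
  \Lambda_i(\omega)\cap B_x=\emptyset\}\,.
\end{equation*}
Proposition~\ref{prop:hitting} gives \eqref{eq:negligible}, and
Proposition~\ref{prop:averaging} then gives (C2). When $k=0$, condition
(C2) is Proposition~\ref{prop:hitting} itself.
\end{proof}

\begin{remark}
\label{rem:outside}
Almost surely, no eigenvalue lies on the boundary of $\Sigma$
(Lemma~\ref{lem:disjoint}), and those outside $\overline\Sigma$ are
isolated. The theorem says nothing about these isolated eigenvalues.
There are none in model (S) when $U=\reals$, and none in model (M) when
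the perturbations consist in adding masses (Lemma~\ref{lem:location}).
In these cases, \eqref{eq:sample} describes the complete sets of
eigenvalues.
\end{remark}

\section{Inverse spectral analysis}
\label{sec:inverse}

\begin{definition}
In the setting of Theorem~\ref{thm:sample}, two chains $\omega$ and
$\omega'$ are \emph{isospectral} if
$\Lambda_i(\omega)=\Lambda_i(\omega')$ for all $i\in\cI$.
\end{definition}

\begin{theorem}
\label{thm:nonuniqueness}
Under the assumptions of Theorem~\ref{thm:sample}, the following hold.
\begin{enumerate}[(1)]
\item If $\mathcal{A}\subset\Omega$ is any event of positive
  probability, then almost every chain is isospectral to a chain in
  $\mathcal{A}$.
\item If a measurable real function, defined on a set of full measure,
  takes equal values on isospectral chains, then it is almost surely
  constant.
\item Consider a second model, density and family of distinct
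  perturbations, with the same $\Sigma$ and the same index set $\cI$.
  The two random chains can be realized on one probability space so
  that their sets $\Lambda_i$ coincide almost surely for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The variables $y_n:=(Y_{i,n})_{i\in\cI}$ are independent and
identically distributed. Let $\prob_y$ be the conditional law of
$\omega$ given $y=\{y_n\}$. Consider the set of $y$ such that
\eqref{eq:sample} holds $\prob_y$-almost surely and
$\prob_y(\mathcal{A})>0$. It has positive probability. By the
Hewitt--Savage law, the union of its images under finite permutations
has probability one. Permutations do not change the right-hand side of
\eqref{eq:sample}. Hence almost every $y$ enumerates the sets
$\Lambda_i(\omega')$ of some $\omega'\in\mathcal{A}$.

(2) Apply (1) to the sublevel sets of the function.

(3) Apply Theorem~\ref{thm:sample} to both chains with the same $\nu$,
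and make them conditionally independent given $y$.
\end{proof}

\begin{remark}
By (3), the sets $\Lambda_i$ do not reveal where the perturbations were
made, how large they were, or how the disorder is distributed, beyond
the set $\Sigma$. For instance, two Gaussian Anderson models with
arbitrary positive variances can be coupled so as to be almost surely
unitarily equivalent. The spectral shift function for a change of $v_1$
determines $G(z,1)$ in model (S). By (2), it is not a function of the
two sets $\Lambda_i$, although both operators have pure point spectrum.
\end{remark}

We turn to uniqueness. The next theorem involves no randomness, and no
assumption is made on the spectral type of the second operator.

\begin{theorem}
\label{thm:uniqueness}
Let $J$ and $\widehat{J}$ be the operators of two arbitrary chains, and
let $I\subset\sigma(J)$ be an open interval. Fix a site $n$ and numbers
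$(\Delta m,\Delta k)\ne(0,0)$ with $\Delta m\ge0$. Let $J_t$ and
$\widehat{J}_t$ be obtained by adding $t(\Delta m,\Delta k)$ at the
site $n$. Suppose that, for uncountably many $t\ge0$, the spectrum of
$J_t$ in $I$ is pure point and
\begin{equation*}
  \sigma_p(J_t)\cap I\subset\sigma_p(\widehat{J}_t)\,.
\end{equation*}
Then $G(\cdot,n)=\widehat{G}(\cdot,n)$. If $n=1$, the two chains
coincide.
\end{theorem}
\begin{proof}
Let $T$ be the uncountable set in the statement, and put
$s(E):=E\Delta m+\Delta k$. Shrink $I$ so that the polynomials $s$,
$\pi_n$ and $\widehat{\pi}_n$, which do not depend on $t$, have no
zeros in it. A point $E\in I$ is then an eigenvalue of $J_t$ for at
most one $t$. Indeed, the eigensolution normalized by $u_n=1$ is
determined on both sides of $n$, and the equation at $n$ fixes $t$. The
same is true for $\widehat{J}_t$. For $t\in T$ the eigenvalues of $J_t$
are dense in $I$, because $I$ lies in the essential spectrum.

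Let $\mathcal{E}$ be the union of the sets $\sigma_p(J_t)\cap I$,
$t\in T$. For $E\in\mathcal{E}$, let $t(E)$ be the corresponding
parameter, and let $u^E$, $\widehat{u}^E$ be the eigensolutions equal
to $1$ at $n$. We use the inner products of the two unperturbed chains.
For $E\ne E'$, \eqref{eq:green} gives
\begin{equation}
  \label{eq:gram}
  (u^E,u^{E'})=-\frac{t(E)s(E)-t(E')s(E')}{E-E'}
  =(\widehat{u}^E,\widehat{u}^{E'})\,.
\end{equation}
The triples $(E,u^E,\widehat{u}^E)$ form a subset of a separable metric
space, so only countably many of them are isolated. At every other one,
passing to the limit in \eqref{eq:gram} yields
$\norm{u^E}=\norm{\widehat{u}^E}$. Since $T$ is uncountable, there are
distinct $t,t'\in T$ such that this equality holds at all eigenvalues
of $J_t$ and of $J_{t'}$ in $I$.

Let $\mu$ and $\widehat{\mu}$ be the measures that represent the $n$-th
Green functions of $J_t$ and $\widehat{J}_t$. At an eigenvalue $E\in I$
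of $J_t$, both have the mass $(\norm{u^E}^2+t\Delta m)^{-1}$. Hence
$\eta:=\widehat{\mu}-\mu$ is nonnegative on $I$.

Now let $E\in\sigma_p(J_{t'})\cap I$ and $c:=(t'-t)s(E)$. With the
masses $m_j$ of the chain of $J_t$, the vector
$f_j=\sqrt{m_j}\,u_j^E$ satisfies $(J_t-E)f=c\,m_n^{-1/2}\delta_n$.
Since $E\notin\sigma_p(J_t)$, the spectral theorem gives
\begin{equation*}
  \int\frac{d\mu(x)}{x-E}=\frac1c\,,\qquad
  \int\frac{d\mu(x)}{(x-E)^2}=\frac{\norm{u^E}^2+t\Delta m}{c^2}\,.
\end{equation*}
The same formulae hold for $\widehat{\mu}$. Therefore
\begin{equation}
  \label{eq:vanishing}
  \int\frac{d\eta(x)}{x-E}=\int\frac{d\eta(x)}{(x-E)^2}=0
\end{equation}
on a dense subset of $I$. On this subset, $\int_I(x-E)^{-2}d\eta$
equals minus the integral over $\reals\setminus I$, so it is bounded
when $E$ stays in a compact subinterval. Thus
$\eta((E-\epsilon,E+\epsilon))\le C\epsilon^2$ there. Covering the
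subinterval by $O(1/\epsilon)$ such intervals, we see that $\eta$
vanishes on $I$. The Cauchy transform of $\eta$ is then analytic across
$I$, and by \eqref{eq:vanishing} it vanishes identically. Hence
$\mu=\widehat{\mu}$, and \eqref{eq:schur} gives
$G(\cdot,n)=\widehat{G}(\cdot,n)$.

Finally, $G(\cdot,1)$ determines $m_1$ and $\rho$. The measure $\rho$
determines the entries \eqref{eq:entries}, and these together with
$m_1$ determine the chain.
\end{proof}

\begin{theorem}
\label{thm:dichotomy}
Assume H\,1, H\,2. Let $J_t(\omega)$ be as in
Theorem~\ref{thm:uniqueness} with $n=1$, and let $T\subset[0,\infty)$
be a nonempty Borel set. The map
\begin{equation*}
  \omega\mapsto\{\sigma_p(J_t(\omega))\cap\Sigma\}_{t\in T}
\end{equation*}
is injective on some set of full measure if and only if $T$ is
uncountable.
\end{theorem}
\begin{proof}
If $T$ is countable, injectivity would make $\omega_1$ almost surely
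constant by Theorem~\ref{thm:nonuniqueness}\,(2). If $T$ is
uncountable, it carries a probability measure without atoms. By
Proposition~\ref{prop:localization} and Fubini's theorem, for almost
every $\omega$ the operator $J_t(\omega)$ has pure point spectrum for
uncountably many $t\in T$. Also, $\Sigma\subset\sigma(J(\omega))$
almost surely by Theorem~\ref{thm:sample}. Thus
Theorem~\ref{thm:uniqueness} applies.
\end{proof}

It remains to decide which dense sets occur as spectral data. We
describe a family of modifications of the first $N$ sites by listing
the resulting initial words $a^i\in U^N$. Let $\xi_i(E)\in\proj$ be the
line spanned by $(\pi_{N+1}(E),\pi_N(E))$ for the word $a^i$.

\begin{theorem}
\label{thm:necessary-sufficient}
Assume H\,1. Let $\{a^i\}_{i\in\cI}$ be a finite or countable family in
$U^N$, and let $S_i$, $i\in\cI$, be countable dense subsets of
$\Sigma$. There is $\omega\in\Omega$ such that every $J(a^i\omega)$ has
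pure point spectrum and $\sigma_p(J(a^i\omega))=S_i$ if and only if
\begin{equation}
  \label{eq:compatibility}
  S_i\cap S_j=\{E\in S_i:\xi_i(E)=\xi_j(E)\}\qquad
  \text{for all }i,j\in\cI\,.
\end{equation}
In that case, the solutions $\omega$ are dense in $\Omega$ for the
product topology.
\end{theorem}
\begin{proof}
A point $E$ is an eigenvalue of $J(a^i\omega)$ exactly when
$D(E,\omega)=\xi_i(E)$. This proves necessity.

Assume \eqref{eq:compatibility}, and let $S:=\bigcup_iS_i$. Say that
$\omega$ \emph{fits} $E\in S$ if $D(E,\omega)=\xi_i(E)$ for some $i$
with $E\in S_i$. By \eqref{eq:compatibility}, $E$ is then an eigenvalue
of $J(a^j\omega)$ precisely for those $j$ with $E\in S_j$. Let
$R(E,\omega)$ be the squared norm of the decaying solution of the chain
$\omega$ with $u_0^2+u_1^2=1$. Let $\rho_i^\omega$ be the spectral
measure of $J(a^i\omega)$. It is weakly continuous in $\omega$, since
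the finitely supported sequences form a common core.

\emph{Claim.} Suppose that $\omega$ fits every point of a finite set
$F\subset S$. Let $E_*\in S$, $i\in\cI$ and $\epsilon\in(0,1)$. There
are a sequence $\omega'$, equal to $\omega$ at all sites
$n\le1/\epsilon$, and a finite set $F'\subset S$ containing
$F\cup\{E_*\}$, such that $\omega'$ fits every point of $F'$ and
\begin{equation}
  \label{eq:step}
  \rho_i^{\omega'}(F')>1-\epsilon\,,\qquad
  R(E,\omega')<(1+\epsilon)R(E,\omega)\quad\text{for }E\in F\,.
\end{equation}

To prove the claim, put $F_0:=F\cup\{E_*\}$. Apply Lemma~\ref{lem:thin}
to $\rho_i^\omega$ plus unit masses at the points of $F_0$; its
hypothesis holds by Lemma~\ref{lem:location}. We obtain a word $p$ with
$\rho_i^\omega(Z_p)<\epsilon$ and $F_0\cap Z_p=\emptyset$. Cut $\omega$
after the site $n$ and continue it by means of
Lemma~\ref{lem:steering}, so that the new sequence $\omega''$ fits all
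of $F_0$. For $E\in F$, the data of the solution at the cut tend to
zero as $n\to\infty$, while the constant of that lemma does not depend
on $n$. Thus the second inequality in \eqref{eq:step} holds for
$\omega''$ when $n$ is large. Since $Z_p$ is closed and
$\omega''\to\omega$, we also have $\rho_i^{\omega''}(Z_p)<\epsilon$ for
large $n$. Fix such an $n>1/\epsilon$.

The spectrum of $J(a^i\omega'')$ outside $Z_p$ is discrete. Hence there
is a finite set $F_1\subset\Sigma\setminus(Z_p\cup F_0)$ of eigenvalues
of this operator with $\rho_i^{\omega''}(F_0\cup F_1)>1-\epsilon$. We
now move these eigenvalues into $S_i$. Let $C$ be the constant of
Lemma~\ref{lem:steering} for $F_0\cup F_1$, and let $\epsilon'>0$.
Choose a new cut, beyond the previous one, at which the decaying
solutions at all these energies have data smaller than $\epsilon'/C$.
Replace each $E\in F_1$ by a point $E'\in S_i$, so close to $E$ that
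the lemma applies and that, for the chain $a^i\omega''$, the solution
$\pi(E')$ is as near as we wish to $\pi(E)$ up to the cut. Continue the
sequence by Lemma~\ref{lem:steering}, applied to the set $F'$
consisting of $F_0$ and the points $E'$. The resulting $\omega'$ fits
all of $F'$. As $\epsilon'\to0$ and $E'\to E$, the norms of all these
solutions tend to their former values. By \eqref{eq:weight}, both
strict inequalities in \eqref{eq:step} can therefore be achieved. This
proves the claim.

Start from any $\omega^0\in\Omega$ and the empty set, and apply the
claim repeatedly. At the $l$-th step use $\epsilon_l=2^{-l-l_0}$, take
for $E_*$ the $l$-th point of $S$, and take an index $i_l$, each index
being used infinitely often. The resulting sequences $\omega^l$
converge to some $\omega\in\Omega$. Let $F^l$ be the corresponding
finite sets. The mass of a point is upper semicontinuous under weak
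convergence. Thus \eqref{eq:weight} and \eqref{eq:step} give
\begin{equation*}
  \rho_j^\omega(\{E\})\ge\rho_j^{\omega^l}(\{E\})
  \prod_{l'>l}(1+\epsilon_{l'})^{-1}\,,\qquad E\in F^l\cap S_j\,.
\end{equation*}
Hence every point of $S_j$ is an eigenvalue of $J(a^j\omega)$. Letting
$l\to\infty$ along the steps with $i_l=j$, we also obtain
$\rho_j^\omega(S_j)=1$. Since $\delta_1$ is cyclic, the spectrum is
pure point and there are no other eigenvalues. Density follows because
$\omega^0$ and $l_0\in\nats$ are arbitrary.
\end{proof}

\begin{remark}
Periodic words with thin spectrum are a tool introduced by Avila
\cite{avila}. Approximation by operators whose spectral measure is
mostly discrete is used by Avila and Damanik \cite{ad} to prove that
pure point spectrum is generic. The exact placement of the eigenvalues
above comes from Proposition~\ref{prop:control}.
\end{remark}

\begin{theorem}
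\label{thm:examples}
\begin{enumerate}[(1)]
\item Let $R>0$, let $t_i\ge0$, $i\in\cI$, be finitely or countably
  many distinct numbers, and let $S_i$ be countable dense subsets of
  $(-R,0)$. These sets are pairwise disjoint if and only if there is a
  chain of masses and unit springs such that, for every $i$, adding
  $t_i$ to the first mass produces pure point spectrum with $S_i$ as
  the set of eigenvalues.
\item Let $S$ be a countable dense subset of an open interval $I$,
  possibly unbounded. There is a discrete Schr\"odinger operator
  $f\mapsto f_{n+1}+f_{n-1}+v_nf_n$ in $l_2(\nats)$ with pure point
  spectrum and with $S$ as its set of eigenvalues if and only if
  $\abs{I}>4$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Whatever the first mass $m_1$ is, the lines $\xi_i(E)$ spanned by
$(2+E(m_1+t_i),1)$ are distinct for $E\ne0$. This gives the necessity
of disjointness, and shows that \eqref{eq:compatibility} reduces to it.
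Apply Theorem~\ref{thm:necessary-sufficient} to model (M) with
$U=(4/R,\infty)$ and $N=1$.

(2) If $\abs{I}>4$, write $I=U+(-2,2)$ and apply
Theorem~\ref{thm:necessary-sufficient} to model (S) with a single word.
If $\abs{I}\le4$, we may assume after a shift that $I\subset[-2,2]$.
Damanik and Killip \cite{dk} proved that a half-line discrete
Schr\"odinger operator with spectrum contained in $[-2,2]$ has purely
absolutely continuous spectrum. So no such operator exists.
\end{proof}

\textbf{Open problems.} The density of the disorder is essential in
Section~\ref{sec:direct}. If the masses take only two values, a block
cannot be deformed continuously. Does one set of eigenvalues then
determine the chain almost surely? Does Theorem~\ref{thm:sample} hold
in the localized regime of the Anderson model on $\mathbb{Z}^d$, where
transfer matrices are not available?

\section*{Appendix}
\setcounter{section}{1}
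\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

We prove here the criterion used in Theorem~\ref{thm:sample}. The idea
of enumerating a random set by successive randomized selections is
taken from \cite{tsirelson}. Conditions on tuples of points replace the
independence assumed there.

Let $S$ be a standard Borel space with a probability measure $\mu$
without atoms. A \emph{random countable set} is a set
$X(\omega)=\{X_n(\omega):n\in\nats\}$, where the $X_n$ are Borel maps
from a standard probability space to $S$. Consider two conditions.
\begin{enumerate}
\item[(C1)] For every $k\ge1$ and every $\mu^k$-null set
  $N\subset S^k$, almost surely no $k$-tuple of distinct points of $X$
  belongs to $N$.
\item[(C2)] For every $k\ge0$ and every Borel set
  $B\subset S^k\times S$, almost surely every $k$-tuple $z$ of distinct
  points of $X$ with $\mu(B_z)>0$ satisfies $X\cap B_z\ne\emptyset$.
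\end{enumerate}

\begin{proposition}
\label{prop:coupling}
Two random countable sets $X$ and $X'$ that satisfy (C1) and (C2) can
be realized on one probability space so that $X=X'$ almost surely.
\end{proposition}
\begin{proof}
We begin with a selection property. Let $P$ be the law of a pair
$(Z,\omega)$, where $\omega$ has its given law and $Z$ is a $k$-tuple
of distinct points of $X(\omega)$. Let $Q\ll\mu^{k+1}$ be a probability
measure whose marginal on $S^k$ is the law of $Z$. We show that, with
additional randomness, one can select $Z_{k+1}\in X(\omega)$ so that
$(Z,Z_{k+1})$ has law $Q$.

Put $T_n(z,\omega):=(z,X_n(\omega))$, $P_1:=P$ and $Q_1:=Q$. Given
$P_n$ and $Q_n$, let $\nu_n$ be the minimum of the measures
$(T_n)_*P_n$ and $Q_n$, and let $f_n$ be its density with respect to
the first of them. Define
\begin{equation*}
  P_{n+1}:=(1-f_n\circ T_n)P_n\,,\qquad Q_{n+1}:=Q_n-\nu_n\,.
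\end{equation*}
These two measures have equal marginals on $S^k$, and $(T_n)_*P_{n+1}$
is singular to $Q_{n+1}$. The decreasing limits $P_\infty$ and
$Q_\infty$ therefore have equal marginals, and $Q_\infty$ is singular
to every $(T_n)_*P_\infty$. Choose a Borel set $B$ that carries
$Q_\infty$ and is null for all $(T_n)_*P_\infty$. Then
$X(\omega)\cap B_z=\emptyset$ for $P_\infty$-almost every
$(z,\omega)$. Since $Q_\infty\ll\mu^{k+1}$, one has $\mu(B_z)>0$ almost
everywhere for the common marginal. Condition (C2) forces $P_\infty=0$,
and so $Q_\infty=0$. Now select $Z_{k+1}=X_n(\omega)$ with conditional
probability $d(P_n-P_{n+1})/dP$. The law of $(Z,Z_{k+1})$ is
$\sum_n\nu_n=Q$, as required.

By (C2), both sets are almost surely infinite. We construct distinct
points $Z_1,Z_2,\ldots\in X$ and $Z_1',Z_2',\ldots\in X'$ such that the
two sequences have the same law. Suppose that $k$ terms have been
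chosen. If $k$ is even, let $Z_{k+1}$ be the first $X_n$ not yet
listed. By (C1), the law of $(Z_1,\dots,Z_{k+1})$ is absolutely
continuous, and the selection property for $X'$ provides $Z_{k+1}'$. If
$k$ is odd, exchange the roles of the two sets. The resulting sequences
exhaust $X$ and $X'$, respectively. Identify the two sequences, and
make $\omega$ and $\omega'$ conditionally independent given their
common value. Then $X=X'$ almost surely.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{avila}
A.~Avila. On the spectrum and Lyapunov exponent of limit periodic
Schr\"odinger operators. {\em Comm. Math. Phys.}, 288:907--918, 2009.

\bibitem{ad}
A.~Avila and D.~Damanik. Pure point spectrum is generic.
arXiv:2606.12121, 2026.

\bibitem{borg}
G.~Borg. Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe.
{\em Acta Math.}, 78:1--96, 1946.

\bibitem{craig}
W.~Craig. Pure point spectrum for discrete almost periodic
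Schr\"odinger operators. {\em Comm. Math. Phys.}, 88:113--131, 1983.

\bibitem{dk}
D.~Damanik and R.~Killip. Half-line Schr\"odinger operators with no
bound states. {\em Acta Math.}, 193:31--72, 2004.

\bibitem{drk1}
R.~del Rio and M.~Kudryavtsev. Inverse problems for Jacobi operators I:
Interior mass-spring perturbations in finite systems. {\em Inverse
Problems}, 28:055007, 2012.

\bibitem{drks2}
R.~del Rio, M.~Kudryavtsev, and L.~O. Silva. Inverse problems for
Jacobi operators II: Mass perturbations of semi-infinite mass-spring
systems. {\em Zh. Mat. Fiz. Anal. Geom.}, 9:165--190, 2013.

\bibitem{drks3}
R.~del Rio, M.~Kudryavtsev, and L.~O. Silva. Inverse problems for
Jacobi operators III: Mass-spring perturbations of semi-infinite
systems. {\em Inverse Probl. Imaging}, 6:599--621, 2012.

\bibitem{drks4}
R.~del Rio, M.~Kudryavtsev, and L.~O. Silva. Inverse problems for
Jacobi operators IV: Interior mass-spring perturbations of
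semi-infinite systems. arXiv:1604.00099, 2016.

\bibitem{drs}
R.~del Rio and L.~O. Silva. Stability of determinacy and inverse
spectral problems for Jacobi operators. arXiv:1610.01699, 2016.

\bibitem{dks}
F.~Delyon, H.~Kunz, and B.~Souillard. One-dimensional wave equations in
disordered media. {\em J. Phys. A}, 16:25--42, 1983.

\bibitem{dyson}
F.~J. Dyson. The dynamics of a disordered linear chain. {\em Phys.
Rev.}, 92:1331--1338, 1953.

\bibitem{furstenberg}
H.~Furstenberg. Noncommuting random products. {\em Trans. Amer. Math.
Soc.}, 108:377--428, 1963.

\bibitem{gs-u}
F.~Gesztesy and B.~Simon. Uniqueness theorems in inverse spectral
theory for one-dimensional Schr\"odinger operators. {\em Trans. Amer.
Math. Soc.}, 348:349--373, 1996.

\bibitem{gs-m}
F.~Gesztesy and B.~Simon. $m$-functions and inverse spectral analysis
for finite and semi-infinite Jacobi matrices. {\em J. Anal. Math.},
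73:267--297, 1997.

\bibitem{js}
B.~Jakubczyk and E.~D. Sontag. Controllability of nonlinear
discrete-time systems: a Lie-algebraic approach. {\em SIAM J. Control
Optim.}, 28:1--33, 1990.

\bibitem{kechris}
A.~S. Kechris. {\em Classical descriptive set theory}. Springer, New
York, 1995.

\bibitem{klopp}
F.~Klopp. Decorrelation estimates for the eigenlevels of the discrete
Anderson model in the localized regime. {\em Comm. Math. Phys.},
303:233--260, 2011.

\bibitem{kotani}
S.~Kotani. Lyapunov exponents and spectra for one-dimensional random
Schr\"odinger operators. {\em Contemp. Math.}, 50:277--286, 1986.

\bibitem{ks}
H.~Kunz and B.~Souillard. Sur le spectre des op\'erateurs aux
diff\'erences finies al\'eatoires. {\em Comm. Math. Phys.},
78:201--246, 1980.

\bibitem{ll}
W.~Liu and K.~Lyu. One dimensional discrete Schr\"odinger operators
with resonant embedded eigenvalues. Preprint, 2022.

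\bibitem{minami}
N.~Minami. Local fluctuation of the spectrum of a multidimensional
Anderson tight binding model. {\em Comm. Math. Phys.}, 177:709--725,
1996.

\bibitem{molchanov}
S.~A. Molchanov. The local structure of the spectrum of the
one-dimensional Schr\"odinger operator. {\em Comm. Math. Phys.},
78:429--446, 1981.

\bibitem{ny}
S.~N. Naboko and S.~I. Yakovlev. On the point spectrum of discrete
Schr\"odinger operator. {\em Funct. Anal. Appl.}, 26:145--147, 1992.

\bibitem{poltoratski}
A.~G. Poltoratski. Equivalence up to a rank one perturbation. {\em
Pacific J. Math.}, 194:175--188, 2000.

\bibitem{poschel}
J.~P\"oschel. Examples of discrete Schr\"odinger operators with pure
point spectrum. {\em Comm. Math. Phys.}, 88:447--463, 1983.

\bibitem{ruelle}
D.~Ruelle. Ergodic theory of differentiable dynamical systems. {\em
Publ. Math. IH\'ES}, 50:27--58, 1979.

\bibitem{smt}
L.~A.~B. San Martin and P.~A. Tonelli. Semigroup actions on homogeneous
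spaces. {\em Semigroup Forum}, 50:59--88, 1995.

\bibitem{sw}
L.~O. Silva and R.~Weder. On the two spectra inverse problem for
semi-infinite Jacobi matrices. {\em Math. Phys. Anal. Geom.},
9:263--290, 2006.

\bibitem{simon}
B.~Simon. Some Schr\"odinger operators with dense point spectrum. {\em
Proc. Amer. Math. Soc.}, 125:203--208, 1997.

\bibitem{simon-wolff}
B.~Simon and T.~Wolff. Singular continuous spectrum under rank one
perturbations and localization for random Hamiltonians. {\em Comm. Pure
Appl. Math.}, 39:75--90, 1986.

\bibitem{tsirelson}
B.~Tsirelson. Brownian local minima, random dense countable sets and
random equivalence classes. {\em Electron. J. Probab.}, 11:162--198,
2006.

\end{thebibliography}
\end{document}
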